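\documentclass[aps,prd,12pt,notitlepage,nofootinbib,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\psl}{\slashed{p}}
\newcommand{\ksl}{\slashed{k}}
\newcommand{\epsl}{\slashed{\epsilon}}
\newcommand{\esl}{\slashed{e}}
\newcommand{\Da}{\mathcal{D}\alpha}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{All-order factorization of $\rho\gamma^\star\to\pi$ at twist three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the factorization structure of the $\rho\gamma^\star\to\pi$ form factor at
its leading power, $1/Q^4$, to all orders in $\alpha_s$, including three-parton states and
soft quarks. The amplitude splits into two parts according to the chirality of the struck
quark. One part is a convergent convolution of infrared-finite kernels with meson
distribution amplitudes. The other has no such representation, and we identify all the
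soft-quark terms that must be added to it. The two-parton collinear factorization proposed
earlier at next-to-leading order therefore fails for the full form factor. What holds
instead is that the electromagnetic form factor equals one third of the axial $\rho\pi$
form factor plus a calculable remainder. We give the complete leading-order kernels.
Asymptotically the remainder is $-8\pi\alpha_s f_\pi f_\rho m_\rho/(3Q^4)$.
\end{abstract}

\maketitle

\section{Introduction}

Perturbative QCD predicts a hard exclusive amplitude when the amplitude separates into a
short-distance kernel and universal distribution amplitudes (DAs). For helicity-conserving
meson form factors this separation holds to all orders \cite{LB,ER}. The transition
$\rho\gamma^\star\to\pi$ lies outside that theorem. The $\rho$ must be transversely
polarized, the leading-twist amplitude vanishes, and the form factor starts at $1/Q^4$ with
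one DA of twist three \cite{CZ}.

The earlier work closest to ours is the following.
(a) Cheng and Xiao \cite{CX} examined the next-to-leading-order (NLO) graphs with two-parton
DAs, following Ref.~\cite{NL}. They concluded that soft divergences cancel and that
collinear ones are absorbed by the meson wave functions. The argument was revisited in
Ref.~\cite{Rev}, and the NLO kernel of one two-parton term was computed in $k_T$
factorization in Ref.~\cite{Hua}.
(b) The collinear convolutions are known to be sensitive to their endpoints \cite{CE}.
For $e^+e^-\to J/\psi\,\eta_c$, Bodwin, Chung and Lee traced the one-loop endpoint
logarithms to a soft spectator quark \cite{BCL}.
(c) For $B\to\pi$, Beneke and Feldmann proved that each form factor is a multiple of one
soft form factor plus a convergent convolution \cite{BF}; see also Ref.~\cite{LN}.
The double logarithms of the soft form factor have recently been resummed for
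$B_c\to\eta_c$ \cite{Bell1,Bell2}.
(d) Soft spectators in nucleon form factors were studied with the same effective theory in
Ref.~\cite{KV}.
We know of no all-order analysis of $\rho\gamma^\star\to\pi$ that includes soft quarks and
three-parton states.

In this paper we supply one. For a $\rho$ of helicity $+1$ we write
$F_{\rho\pi}=(F_R+F_L)/3$, where the label is the chirality of the struck quark. We show
that $F_L$ factorizes to all orders with convergent convolutions and that $F_R$ does not,
and we list every term that can contribute to $F_R$. We take the two-step matching and the
convergence criterion from Ref.~\cite{BF}. The idea that helicity can exclude a soft
contribution comes from $B\to V$ decays \cite{BH}. Our twist-3 operator basis is the
light-cone basis used, for example, in Ref.~\cite{Anikin}. The new results are the power
counting for two light mesons, the classification of the leading terms, and the resulting
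factorization formula. The tree-level vector form factor was already discussed with
nonleading-twist wave functions in Ref.~\cite{CZ}; we have not compared with it term by term.

Section II contains the leading-order (LO) kernels and shows where collinear factorization
fails. Section III gives the all-order proof, and Sec.~IV a summary.

\section{Collinear factorization of $\rho\gamma^\star\to\pi$}

\subsection{Form factors and distribution amplitudes}

We take three massless flavors and work in the Breit frame. The $\rho$ and the $\pi$ move
along light-like vectors $p_1$ (plus direction) and $p_2$ (minus direction), with
$2p_1\cdot p_2=Q^2$. The hadronic scale is $\Lambda$. The $\rho$ has helicity $+1$ and
polarization $\epsilon$. The current is contracted with $e\propto\epsilon^*$, so that
$\epsilon^2=e^2=0$.

It is convenient to use octet mesons made of distinct flavors, $\rho=q_1\bar q_3$ and
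$\pi=q_2\bar q_3$. With $P_{R,L}=(1\pm\gamma_5)/2$ we define
\begin{equation}
H_\chi=\langle\pi|\,\bar q_2\,\esl\,P_\chi\,q_1|\rho\rangle
=-\frac i2\,(\epsilon\cdot e)\,Q^2F_\chi(Q^2),\qquad \chi=R,L .
\label{eq:def}
\end{equation}
The electromagnetic current is an $SU(3)$ octet. Its matrix element therefore has two
invariant couplings, one to the quark and one to the antiquark. The first is $H_R+H_L$, and
charge conjugation makes the second equal to it. For $\rho^+\to\pi^+$, with $e_u+e_d=1/3$,
\begin{equation}
F_{\rho\pi}=\tfrac13\,(F_R+F_L),\qquad F_A=F_R-F_L .
\label{eq:VA}
\end{equation}
Up to a phase convention, $F_{\rho\pi}$ is the usual coefficient of
$\varepsilon_{\mu\nu\alpha\beta}\epsilon^\nu p_1^\alpha p_2^\beta$. The function $F_A$ is the
transverse form factor of the axial current
$\frac12(\bar u\gamma_\mu\gamma_5u-\bar d\gamma_\mu\gamma_5d)$, normalized as in
Eq.~(\ref{eq:def}).

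Let $\xi$ be the large component of a quark field moving along $p_1$, so that
$\psl_1\xi=0$. The fields $P_R\xi$ and $P_L\xi$ annihilate quarks with $J_z=+1/2$ and
$-1/2$. Since $\epsl$ raises $J_z$ and $\esl$ lowers it,
\begin{equation}
\epsl\,P_R\,\xi=0,\qquad \esl\,P_L\,\xi=0 .
\label{eq:hel}
\end{equation}

We use the gauge $A^+=0$ for the fields of the $\rho$ and $A^-=0$ for those of the $\pi$.
In other gauges the fields carry Wilson lines. The spectator $\bar q_3$ has momentum
fraction $x$ in the $\rho$ and $y$ in the $\pi$, and $\bar x=1-x$. In a three-parton state
the quark, antiquark and gluon have fractions $\alpha_1,\alpha_2,\alpha_3$. We set
$X=\alpha_2+\alpha_3$ and $\Da=d^3\alpha\,\delta(1-\sum_i\alpha_i)$.

At twist two the matrices $M_{\beta\alpha}=\langle\bar q_\alpha q_\beta\rangle$ are
\begin{equation}
M_\rho=\tfrac14 f_\rho^\perp\,\psl_1\epsl\,\phi_\perp(x),\qquad
M_\pi=\tfrac i4 f_\pi\,\psl_2\gamma_5\,\phi_\pi(y),
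\label{eq:tw2}
\end{equation}
with $f_\pi\simeq131$~MeV. Thus the two partons both have helicity $+1/2$ in the $\rho$,
and have opposite helicities in the $\pi$. At twist three we need
\begin{align}
\langle0|\bar q_3\gamma_\perp^\mu P_\chi q_1|\rho\rangle
 &\doteq\tfrac12 f_\rho m_\rho\,\epsilon^\mu\,g_\chi(x),\nonumber\\
\langle0|\bar q_3\,\psl_2P_\chi\,g_sA_\perp^\mu\,q_1|\rho\rangle
 &\doteq\tfrac14 f_\rho m_\rho Q^2\epsilon^\mu\,\Phi_\chi(\alpha),\nonumber\\
\langle\pi|\bar q_2\gamma_5q_3|0\rangle&\doteq-if_\pi\mu_\pi\,\phi_P(y),\nonumber\\
\langle\pi|\bar q_2\gamma_5\,g_s\slashed A_\perp\psl_1\,q_3|0\rangle
 &\doteq-if_\pi\mu_\pi Q^2\,\Phi_\pi(\alpha).
\label{eq:tw3}
\end{align}
Here $\doteq$ means equality after Fourier transformation to momentum fractions,
$iD=i\partial+g_sA$, and the two-parton DAs integrate to one. Replacing $g_sA_\perp$ by the
transverse momentum of the spectator defines $\psi_\chi(x)$ in place of $\Phi_\chi$, and
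$\psi_\pi(y)$ in place of $\Phi_\pi$.

The Dirac equation gives the small component of a field moving along $p_1$,
\begin{equation}
q=\xi+(2ip_2\cdot\partial)^{-1}\,i\slashed D_\perp\psl_2\,\xi ,
\label{eq:dirac}
\end{equation}
and likewise for $p_1\leftrightarrow p_2$. Inserting this into Eq.~(\ref{eq:tw3}), we find
\begin{align}
\bar x\,g_L(x)&=-\psi_L(x)+\int\!\Da\,\Phi_L\,\delta(x-\alpha_2),\qquad
x\,g_R(x)=\psi_R(x)-\int\!\Da\,\Phi_R\,\delta(x-X),\nonumber\\
\phi_P(y)&=\frac{\psi_\pi(y)}{y\bar y}
-\int\!\Da\,\Phi_\pi\left[\frac{\delta(y-\alpha_2)}{\bar y}+\frac{\delta(y-X)}{y}\right].
\label{eq:eom}
\end{align}
The $g_\chi$ are the combinations $g_\perp^{(v)}\pm\frac14\,dg_\perp^{(a)}/dx$ of
Ref.~\cite{BBKT}. By Eq.~(\ref{eq:eom}), $g_L$ is the one that vanishes at $x=0$.
The asymptotic forms are \cite{BBKT,BrF}
\begin{equation}
\phi_\pi=6y\bar y,\quad \phi_\perp=6x\bar x,\quad \phi_P=1,\quad
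g_L=3x^2,\quad g_R=3\bar x^2,\quad \Phi=0 .
\label{eq:as}
\end{equation}
Every conformal partial wave of a function $\Phi$ contains the factor
$\alpha_1\alpha_2\alpha_3$.

\subsection{Leading order hard kernel}

In intermediate steps we set $Q=1$ and $2\epsilon\cdot e=-1$. Let $k_1$ and $k_2$ be the
incoming and outgoing spectator momenta. One-gluon exchange gives
\begin{equation}
H=\frac{g_s^2C_F}{N_c\,(k_1-k_2)^2}\,
\Tr\left\{M_\rho\gamma_\alpha M_\pi\left[
\esl\,\frac{\psl_1-\ksl_2}{(p_1-k_2)^2}\,\gamma^\alpha
+\gamma^\alpha\,\frac{\psl_2-\ksl_1}{(p_2-k_1)^2}\,\esl\right]\right\}.
\label{eq:tree}
\end{equation}
We call the two terms graphs (a) and (b). The three denominators are $-xy$, $-y$ and $-x$.
The trace vanishes for Eq.~(\ref{eq:tw2}), so one meson must supply a transverse momentum
or a transverse gluon.

Suppose first that the $\rho$ does. Then $k_1=xp_1+\kappa\epsilon$, or else there is a
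gluon $g_sA_\perp=a\epsilon$ with momentum $\alpha_3p_1$. At the end, $\kappa$ is replaced
by $\psi_\chi$ and $a$ by $\Phi_\chi$. The large components give
$M_\rho=\frac14f_\rho m_\rho P_\chi\psl_1$. In $M_\pi$, the factor $\psl_2\gamma_5$ becomes
$-\psl_2$ for $\chi=R$ and $+\psl_2$ for $\chi=L$. To first order in $\kappa$ and $a$ the
following changes are made in Eq.~(\ref{eq:tree}), with $x=\alpha_2$ in the gluon terms.
\begin{enumerate}
\item[(i)] On the incoming lines, Eq.~(\ref{eq:dirac}) gives
\[
\delta M_\rho=\frac{a-\kappa}{\bar x}\,\epsl\psl_2M_\rho
+\Big(\frac aX-\frac\kappa x\Big)M_\rho\,\epsl\psl_2 .
\]
In the $a/X$ term the spectator enters the hard graph with fraction $X$.
\item[(ii)] The numerator of graph (b) contains $-\kappa\epsl$. No denominator depends on
$\kappa$, because $\epsilon^2=\epsilon\cdot p_i=0$.
\item[(iii)] An internal quark propagator $1/\slashed r$ becomes
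$-(\slashed r+\alpha_3\psl_1)^{-1}\,a\epsl\,\slashed r^{-1}$, where $r$ is the momentum
before the gluon is absorbed.
\item[(iv)] The same vertex on the outgoing quark gives
$\delta M_\pi=-aM_\pi\epsl\psl_1/\bar y$. On the outgoing antiquark it gives
$\delta M_\pi=a\psl_1\epsl M_\pi/y$.
\item[(v)] In background Feynman gauge the kinetic operator of the exchanged gluon is
$(iD)^2g_{\nu\mu}+2[iD_\nu,iD_\mu]$. Only the commutator contributes, and the propagator
becomes $-2a\alpha_3(p_{1\nu}\epsilon_\mu-p_{1\mu}\epsilon_\nu)/(xXy^2)$, with $\nu$ on the
struck line.
\end{enumerate}
The color factor is $C_F$ if the gluon is absorbed before the exchange,
$C_X\equiv C_F-N_c/2$ if it is absorbed afterwards, and $-N_c/2$ in case (v).
The traces reduce to
\begin{equation}
\Tr[P_R\psl_1\psl_2\epsl\esl]=\Tr[P_L\psl_1\psl_2\esl\epsl]=-1 ,
\end{equation}
both of which vanish if $\epsilon$ and $e$ are interchanged. For example, the gluon on the
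outgoing quark of graph (a) gives, for $\chi=L$,
\begin{equation}
-\frac a{\bar y}\,
\frac{\Tr[P_L\psl_1\gamma_\alpha\psl_2\epsl\psl_1\esl(\bar\alpha_3\psl_1-y\psl_2)\gamma^\alpha]}
{\bar\alpha_3\,xy^2}
=\frac{2a\,\Tr[P_L\psl_1\psl_2\esl\epsl]}{\bar\alpha_3\,xy\bar y}
=-\frac{2a}{\bar\alpha_3\,xy\bar y}.
\end{equation}
Columns $L$ and $R$ of Table~\ref{tab} list all the terms.

\begin{table}[t]
\caption{Coefficients of $2\kappa$ (first two rows) and of $2a$ (other rows) in the trace,
with propagators included and meson normalizations removed. A label (a) or (b) marks the only
graph that contributes. In every column $x$ belongs to the twist-3 meson, taken as incoming,
and $y$ to the twist-2 meson.}
\label{tab}
\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Insertion & Color & $L$ & $R$ & Chiral-odd\\ \hline
$\kappa$ in (a) & $C_F$ & $0$ & $-1/(x^2y^2)$ & $1/(x^2\bar xy^2)$\\
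$\kappa$ in (b) & $C_F$ & $1/(x\bar xy)$ & $-1/(x^2y)$ & $0$\\
incoming quark & $C_F$ & $-1/(x\bar xy)$ (b) & $0$ & $-1/(x\bar xy^2)$ (a)\\
incoming antiquark & $C_F$ & $0$ & $1/(X^2y^2)$ (a) & $-1/(X^2y^2)$ (a)\\
internal quark of (a) & $C_X$ & $0$ & $1/(\bar\alpha_3xy^2)$ & $0$\\
internal quark of (b) & $C_F$ & $0$ & $1/(xXy)$ & $0$\\
outgoing quark & $C_X$ & $-1/(\bar\alpha_3xy\bar y)$ (a) & $0$ & $-1/(xXy\bar y)$ (b)\\
outgoing antiquark & $C_X$ & $0$ & $1/(X^2y^2)$ (b) & $-1/(X^2y^2)$ (b)\\
exchanged gluon & $-N_c/2$ & $0$ & $\alpha_3/(xX^2y^2)$ (b) & $-\alpha_3/(xX^2y^2)$ (b)
\end{tabular}
\end{ruledtabular}
\end{table}

Suppose next that the pion is of twist three and the $\rho$ of twist two. The struck quark
then has helicity $+1/2$, so only $F_R$ receives a contribution. Reversing the order of the
matrices in the trace exchanges the roles of the mesons. Rules (i)--(v) then apply with
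$\epsl\psl_1$ and $\psl_2\epsl$ in place of $M_\rho$ and $M_\pi$, and with $\epsilon\to e$
in the insertions. This gives the last column of the table. By Eq.~(\ref{eq:eom}), its
$C_F$ entries combine into $\phi_P$. The normalization follows by inserting the twist-2
$M_\rho$ and $M_\pi=-\frac i4f_\pi\mu_\pi\gamma_5\phi_P$ into Eq.~(\ref{eq:tree}).

We add the entries, eliminate the functions $\psi$ with Eq.~(\ref{eq:eom}), and restore $Q$.
With $K=2\pi\alpha_sf_\pi/(N_cQ^4)$ the result is
\begin{align}
F_L&=-Kf_\rho m_\rho\int\! dy\,\frac{\phi_\pi(y)}{y}
\left[C_F\!\int\! dx\,\frac{g_L(x)}{x}
+\frac{C_X}{\bar y}\int\!\Da\,\frac{\Phi_L(\alpha)}{\alpha_2\bar\alpha_3}\right],
\label{eq:FL}\\
F_R^{32}&=Kf_\rho m_\rho\int\! dy\,\frac{\phi_\pi(y)}{y^2}
\bigg\{C_F(1+y)\!\int\! dx\,\frac{g_R(x)}{x}\nonumber\\
&\hspace{3cm}+\int\!\Da\,\Phi_R(\alpha)\left[\frac{C_F\,\bar y\,\alpha_3}{\alpha_2X^2}
-\frac{C_X}{\alpha_2}\Big(\frac1X+\frac1{\bar\alpha_3}\Big)\right]\bigg\},
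\label{eq:FR32}\\
F_R^{23}&=2Kf_\rho^\perp\mu_\pi\int\! dx\,\frac{\phi_\perp(x)}{x^2}
\bigg\{C_F\!\int\! dy\,\frac{\phi_P(y)}{y}
+\int\!\Da\,\Phi_\pi(\alpha)\left[\frac{C_F\,\alpha_3}{\alpha_2X^2}
-\frac{C_X}{\bar x\,\alpha_2X}\right]\bigg\}.
\label{eq:FR23}
\end{align}
The superscripts give the twists of the $\rho$ and the $\pi$. The three LO amplitudes of
Ref.~\cite{CX} correspond to the terms $g_R/(xy^2)$, $g_L/(xy)$ and $\phi_P/(x^2y)$. The
term $g_R/(xy)$ and the three-parton terms are absent there, although they are of the same
order in $\alpha_s$ and $1/Q$.

The table can be checked against the $B\to\pi$ coefficients $D_1,\dots,D_4$ of
Ref.~\cite{LN}, as given in Eqs.~(3.10) and (3.11) of Ref.~\cite{Bell2}. These describe the
limit in which the spectator system of one meson is soft. For $y\to0$ the last column sums to
\begin{equation}
\frac1{y^2}\left\{\frac{C_F\,\kappa}{x^2\bar x}
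-a\left[\frac{2C_F}{X^2}-\frac{N_c}{2xX}+\frac{C_F}{x\bar x}\right]\right\},
\end{equation}
which reproduces $D_2$ and $D_3$ up to a common factor. For $\alpha_2,\alpha_3\to0$ the
kernels in Eq.~(\ref{eq:FR32}) become
\begin{equation}
\frac{C_F(1+y)}{xy^2},\qquad
-\frac{(2C_Fy-N_c)\,\alpha_3/\alpha_2+2C_F-N_c}{2X^2y^2},
\end{equation}
which have the momentum and color dependence of $D_1$ and $D_4$.

\subsection{Endpoint behavior and $\mathcal O(\alpha_s)$ corrections}

We draw three conclusions for DAs with the endpoint behavior of their conformal partial
waves.
\begin{enumerate}
\item[(i)] Every integral in $F_L$ converges.

\item[(ii)] The convolution for $F_R$ diverges. Impose $x>\delta_1$ and $y>\delta_2$.
The integrals over $\alpha$ converge, so the three-parton terms give only single
logarithms, and
\begin{equation}
F_R^{32}+F_R^{23}=KC_F\left[f_\rho m_\rho\,g_R(0)\phi_\pi'(0)
+2f_\rho^\perp\mu_\pi\,\phi_\perp'(0)\phi_P(0)\right]\ln\delta_1\ln\delta_2+\dots
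\label{eq:div}
\end{equation}
For Eq.~(\ref{eq:as}) the bracket equals $18f_\rho m_\rho+12f_\rho^\perp\mu_\pi>0$.
Completing the twist-3 basis therefore does not remove the endpoint divergence.

\item[(iii)] At NLO the divergence appears even when the external quarks have fixed momentum
fractions. Let $x_0$ be the external spectator fraction. For $x<x_0$ the collinear pole of
the one-loop DA $\phi_\perp^{(1)}$ is proportional to the evolution kernel
$x/[x_0(x_0-x)]$ \cite{LB}. Its convolution with the LO kernel contains
\begin{equation}
\int_\delta^{x_0/2}\frac{dx}{x^2}\,\frac{x}{x_0(x_0-x)}
=\frac1{x_0^2}\ln\frac1\delta+\mathcal O(1).
\end{equation}
The subtraction that would define the NLO collinear kernel thus does not exist. The singular
line is a soft quark, which the soft-gluon cancellation of Ref.~\cite{CX} does not cover.
\end{enumerate}
Keeping $k_T$ in the denominators \cite{CX,Hua} makes these integrals finite. It does not
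supply the three-parton terms, so it does not give the complete $1/Q^4$ amplitude either.

\section{All-order factorization of $\rho\gamma^\star\to\pi$}

\subsection{Power counting}

Our input is the standard expansion of Feynman graphs by regions \cite{BS}, in the form used
in the all-order proof for $B\to\pi$ \cite{BF}. Each line is hard (virtuality $Q^2$),
hard-collinear to $p_1$ or $p_2$ (virtuality $Q\Lambda$), collinear (virtuality
$\Lambda^2$), or soft (all components of order $\Lambda$). Virtualities below $\Lambda^2$
are cut off. Soft and collinear lines interact only through the perturbative subgraphs
attached to the current. As in any factorization proof, the operator structure found in
perturbation theory is then applied to hadronic states.

Integrating out the hard lines gives
\begin{equation}
\bar q_2\,\esl P_\chi q_1=\sum C\otimes O_1\,O_2\,S_0 .
\label{eq:step1}
\end{equation}
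After use of the equations of motion, $O_i$ is a product of $\tau_i$ factors $\xi$,
$\bar\xi$, $A_\perp$ or $\partial_\perp$ belonging to the direction $p_i$. We have
$\tau_i\ge1$, because $O_i$ carries the large momentum $p_i$. The factor $S_0$ is a product
of soft fields and derivatives of dimension $d_0$. Soft Wilson lines have dimension zero and
are not displayed.

Integrating out the hard-collinear lines gives
\begin{equation}
O_i=\sum J_i\otimes O_i'\,S_i ,
\label{eq:step2}
\end{equation}
where the sum includes all power-suppressed interactions with soft fields. The collinear
operator $O_i'$ has $t_i$ factors of the same four kinds. It must contain the valence quark
and antiquark, so $t_i\ge2$. The soft operator $S_i$ lies on a light ray along $p_i$ and has
dimension $d_i$. If $S_i=1$ there is no hard-collinear scale, and $O_i'=O_i$. Every term of
the amplitude has the form
\begin{equation}
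C\otimes J_1\otimes J_2\otimes\langle0|O_1'|\rho\rangle\,\langle\pi|O_2'|0\rangle\,
\langle0|S_0S_1S_2|0\rangle .
\label{eq:gen}
\end{equation}
The functions $C$ and $J_i$ are computed in massless perturbation theory. They conserve
$J_z$ and the net number of quarks of each flavor and chirality. We impose no chirality
condition on the matrix elements, so chiral symmetry breaking is allowed.

The difficulty is that $J_1$ contains inverse powers of the minus components
$\omega\sim\Lambda$ of the soft momenta. It is polynomial in their other components, which
we count as derivatives in $S_1$. The degree in $\omega$ is fixed by the transformation
\begin{equation}
(k^+,k^-,k_\perp)\to(k^+,\lambda^2k^-,\lambda k_\perp).
\end{equation}
This is a boost combined with a dilatation, so it is a symmetry of the massless theory up to
logarithms. It leaves the large momenta unchanged. The operators $O_1$ and $O_1'$ have
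weights $\tau_1$ and $t_1$. The soft factors have the following weights $s$ and dimensions
$d$:
\begin{equation}
\begin{array}{c|cccc}
 &\ \psl_2\psl_1q_s\ &\ \psl_1\psl_2q_s\ &\ A_\perp,\ \partial_\perp\ &\ A^+,\ \partial^+\\
\hline
s&2&1&1&0\\
d&3/2&3/2&1&1\\
\sigma=d-s/2&1/2&1&1/2&1
\end{array}
\label{eq:weights}
\end{equation}
The first two columns are the two light-cone projections of the soft quark field. The field
$A^-$ occurs only in Wilson lines, and $i\partial^-$ is $\omega$ itself. Let $s_1$ and
$\sigma_1$ be the sums over the factors of $S_1$. Both sides of Eq.~(\ref{eq:step2}) must
have equal weight, so up to logarithms
\begin{equation}
J_1\sim\omega^{\,n_1},\qquad n_1=\tfrac12(\tau_1-t_1-s_1).
\end{equation}
The exponent $n_1$ is an integer. Indeed, the numerators of the graphs are polynomial in the
momenta, and the scalar integrals have even mass dimension and depend only on the products
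$\omega p_1^+$. The same statements hold for $J_2$, with $p_1\leftrightarrow p_2$ and
$+\leftrightarrow-$.

The meson matrix element of $O_i'$ scales as $\Lambda^{t_i-1}$, and $S_i$ scales as
$\Lambda^{d_i}$. Since $H_\chi$ has dimension one, Eq.~(\ref{eq:gen}) is of order
$\Lambda^PQ^{1-P}$, where
\begin{equation}
P=P_1+P_2+d_0,\qquad
P_i=t_i-1+d_i+n_i=\frac{\tau_i+t_i}{2}+\sigma_i-1 .
\label{eq:power}
\end{equation}
This holds at every order in $\alpha_s$. A form factor of order $1/Q^4$ corresponds to $P=3$.

\subsection{Terms of leading power}

If $S_0=S_1=1$, then $O_1=O_1'$ is a color singlet, and hence so is $O_2$. The soft Wilson
lines cancel, and $\langle\pi|O_2|0\rangle$ is an ordinary DA that needs no further
expansion. The case $S_0=S_2=1$ is the same. We call these the \emph{hard terms}, and all
others \emph{soft terms}. We now find all terms with $P\le3$.

\begin{enumerate}
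\item[(i)] \emph{Hard terms.} Here $P=\tau_1+\tau_2-2$. If the $\rho$ operator has twist two,
its quark and antiquark have helicity $+1/2$. If the pion operator has twist two, their
helicities are opposite. Helicity is conserved along both lines, so
$(\tau_1,\tau_2)=(2,2)$ vanishes and $(2,3)$ requires $\chi=R$. The case $(3,2)$ occurs for
both chiralities and involves only $\psi_\chi$, $\Phi_\chi$ and $\phi_\pi$.

\item[(ii)] \emph{If $S_i\ne1$, then $P_i\ge3/2$.} The bounds $\tau_i\ge1$, $t_i\ge2$ and
$\sigma_i\ge1/2$ give $P_i\ge1$. By Eq.~(\ref{eq:power}), $P_i-d_i$ is an integer. Thus $P_i$
is an integer when $S_i$ has an even number of quark fields, and half an odd integer
otherwise. For $P_i=1$, the operator $S_i$ would be a single gluon and $O_i$ a single field.
That field would have to carry the flavor of the meson, which is impossible.

\item[(iii)] \emph{The case $P_i=3/2$.} The number of quark fields in $S_i$ is odd. Three
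would give $\sigma_i\ge3/2$ and $P_i\ge2$, so there is exactly one. The condition
$\tau_i+t_i+2\sigma_i=5$ leaves
\begin{equation}
(\tau_i,t_i,\sigma_i)=(1,3,\tfrac12),\quad(1,2,1),\quad(2,2,\tfrac12).
\label{eq:list}
\end{equation}

\item[(iv)] \emph{If $S_0\ne1$, then $P>3$.} We always have $P_i\ge1$, and now $d_0\ge1$.
So $P\le3$ requires $d_0=1$ and, by (ii), $S_1=S_2=1$. The Wilson lines then cancel, and
$S_0$ must be a gauge-invariant local operator of dimension one. There is none.

\item[(v)] \emph{Flavor.} The remaining soft terms have $S_0=1$ and $S_1,S_2\ne1$. By (ii)
they have $P\ge3$, with equality only if both sectors appear in Eq.~(\ref{eq:list}). Each
$O_i$ is then fermionic with $\tau_i\le2$, so it contains exactly one quark field. These two
fields must be the $q_1$ and $\bar q_2$ of the current, with chirality $\chi$. Flavor
conservation in Eq.~(\ref{eq:step2}) puts $q_1$ in $O_1$ and $\bar q_2$ in $O_2$, and gives
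the soft quark the spectator flavor $q_3$.

\item[(vi)] \emph{Angular momentum.} Call the two quark fields $\xi_1$ and $\bar\xi_2$. They
obey $\psl_1\xi_1=0$ and $\bar\xi_2\psl_2=0$, so the only chirality-conserving Dirac
structure between them is $\gamma_\perp^\mu P_\chi$. There are three cases.

For $(\tau_1,\tau_2)=(1,1)$ the operator is $\bar\xi_2\,\esl P_\chi\xi_1$. It vanishes for
$\chi=L$ by Eq.~(\ref{eq:hel}).

For $(2,1)$ or $(1,2)$ one must contract three transverse vectors: $e$, $\gamma_\perp$, and
$A_\perp$ or $\partial_\perp$. No such contraction is invariant under a rotation by $\pi$
about the $z$ axis. These cases are absent for both chiralities.

For $(2,2)$, Eq.~(\ref{eq:list}) forces $t_1=2$, so the field $q_1$ in $O_1'$ is
right-handed. The function $J_1$ conserves its chirality, and $S_1$ contains no $q_1$. Hence
$\chi=R$.
\end{enumerate}
We conclude that every soft term in $H_L$ has $P>3$. The soft terms in $H_R$ with $P=3$ have
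$(\tau_1,\tau_2)=(1,1)$ or $(2,2)$.

\subsection{Convergence and the factorization formula}

It remains to show that the hard term of $H_L$ converges. Take any set of partons, from one
meson or from both, with momentum fractions of order $\delta\ll1$. Let this part of the
convolution scale as $\delta^\eta$, up to logarithms. At $\delta\sim\Lambda/Q$ these partons
are soft. The small-$\delta$ limit of the collinear integrand and the large-rapidity limit of
the soft integrand are the same double expansion of the same graphs \cite{BF}. There is
therefore a soft term of the form (\ref{eq:gen}) with $P=3+\eta$.

The classification above used only the field content of the operators, so it covers this
soft term even if its integral is scaleless. For $\chi=L$ it gives $\eta>0$. This is true for
every set of partons, and so for each member of any nested sequence of sets. The convolution
therefore converges. As no other term has the same power, the infrared poles of its kernels
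are canceled entirely by the renormalization of the DAs.

To all orders in $\alpha_s$, and up to relative corrections of order $\Lambda/Q$ times
logarithms, we have thus obtained
\begin{equation}
F_L=\frac{f_\pi f_\rho m_\rho}{Q^4}\int\! dy\,\phi_\pi(y,\mu)
\left[\int\! dx\,T_2(x,y)\,\psi_L(x,\mu)+\int\!\Da\,T_3(\alpha,y)\,\Phi_L(\alpha,\mu)\right].
\label{eq:main}
\end{equation}
The kernels are infrared-finite series in $\alpha_s(\mu)$ that depend on $\ln(Q^2/\mu^2)$,
and the integrals need no cutoff. From Table~\ref{tab}, the first terms are
\begin{equation}
T_2=\frac{2\pi\alpha_s}{N_c}\,\frac{C_F}{x\bar xy},\qquad
T_3=-\frac{2\pi\alpha_s}{N_c}\,\frac1{\alpha_2\,y}
\left[\frac{C_F}{\bar\alpha_2}+\frac{C_X}{\bar\alpha_3\,\bar y}\right].
\end{equation}

To the same accuracy the other chirality is
\begin{align}
F_R={}&F_R^{32}+F_R^{23}
+C_{11}\sum_{m,n}(\phi_\rho^m\otimes J_m)\otimes S_{mn}\otimes(J_n\otimes\phi_\pi^n)
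\nonumber\\
&+C_{22}\otimes(\phi_\perp\otimes J_\perp)\otimes S\otimes(J_\pi\otimes\phi_\pi).
\label{eq:R}
\end{align}
The first two terms are the all-order versions of Eqs.~(\ref{eq:FR32}) and (\ref{eq:FR23}).
The factor $C_{11}$ is the hard matching coefficient of the massless quark form factor. The
indices $m,n$ run over the operators of the first two types in Eq.~(\ref{eq:list}), and
$\phi_\rho^m$, $\phi_\pi^n$ are the corresponding DAs of twist two or three. The functions
$S_{mn}$ and $S$ are vacuum matrix elements containing one spectator field on each light ray.
In the last term the spectator has helicity $+1/2$ in the $\rho$ and $-1/2$ in the $\pi$, so
$S$ can be nonzero only through chiral symmetry breaking. The terms of Eq.~(\ref{eq:R}) need
a common endpoint regulator, and only their sum is independent of it.

Equation (\ref{eq:VA}) lets us trade the whole of $F_R$ for a physical form factor:
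\begin{equation}
F_{\rho\pi}(Q^2)=\frac13F_A(Q^2)+\frac{2f_\pi f_\rho m_\rho}{3Q^4}\,
\phi_\pi\otimes\left[T_2\otimes\psi_L+T_3\otimes\Phi_L\right].
\label{eq:final}
\end{equation}
This is the factorization formula for $\rho\gamma^\star\to\pi$. All endpoint contributions
are contained in $F_A$, whose coefficient receives no radiative correction. We add three
remarks.
\begin{enumerate}
\item[(i)] The result cannot be extended to another combination of the two form factors. By
Eq.~(\ref{eq:div}), only multiples of $3F_{\rho\pi}-F_A$ have a convergent collinear
representation.

\item[(ii)] For $\mu=Q\to\infty$ the DAs take the forms (\ref{eq:as}), for which
$\int\phi_\pi/y=3$ and $\int g_L/x=3/2$. Equation (\ref{eq:FL}) then gives
\begin{equation}
F_A(Q^2)-3F_{\rho\pi}(Q^2)\;\longrightarrow\;
\frac{8\pi\alpha_s(Q^2)\,f_\pi f_\rho m_\rho}{Q^4}.
\label{eq:asym}
\end{equation}
Like the law $F_\pi\to8\pi\alpha_sf_\pi^2/Q^2$ \cite{LB,ER}, this contains no shape
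parameter and no cutoff.

\item[(iii)] The proof used only that the final meson is a flavor nonsinglet of helicity
zero. Equation (\ref{eq:main}) therefore also holds, up to a phase, for the transition to a
longitudinal $\rho$, with $f_\pi\phi_\pi$ replaced by $f_\rho\phi_\parallel$.
\end{enumerate}

\section{Summary}

We have analyzed $\rho\gamma^\star\to\pi$ at order $1/Q^4$ and to all orders in $\alpha_s$,
within the standard expansion by regions. We find that:
(a) soft gluons cancel in the hard terms at every order, which extends the NLO observation of
Ref.~\cite{CX};
(b) three-parton DAs contribute at the same order as two-parton ones, with the LO kernels
(\ref{eq:FL})--(\ref{eq:FR23});
(c) soft spectator quarks contribute at the same power, but only when the helicities of the
struck quark and the $\rho$ have the same sign, and only through the terms in
Eq.~(\ref{eq:R});
(d) the opposite chirality factorizes with convergent convolutions, which yields
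Eq.~(\ref{eq:final}) and the asymptotic law (\ref{eq:asym}).

Quark masses have been neglected, and the kernels have been evaluated only at LO. We have not
written $F_R$ in terms of separately finite factors or resummed its endpoint logarithms. The
corresponding factorization is also unknown for $B\to\pi$ \cite{Bell1,Bell2}. Equation
(\ref{eq:final}) does not depend on solving that problem, and it could be tested by computing
the vector and axial $\rho\pi$ form factors on the lattice at large $Q^2$.

\begin{thebibliography}{99}
\bibitem{LB} G.~P.~Lepage and S.~J.~Brodsky, Phys. Rev. D {\bf 22}, 2157 (1980).
\bibitem{ER} A.~V.~Efremov and A.~V.~Radyushkin, Phys. Lett. B {\bf 94}, 245 (1980).
\bibitem{CZ} V.~L.~Chernyak and A.~R.~Zhitnitsky, Phys. Rep. {\bf 112}, 173 (1984).
\bibitem{CX} S.~Cheng and Z.~J.~Xiao, Phys. Rev. D {\bf 90}, 076001 (2014), arXiv:1406.6649.
\bibitem{NL} M.~Nagashima and H.-n.~Li, Eur. Phys. J. C {\bf 40}, 395 (2005).
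\bibitem{Rev} S.~Cheng, Y.~L.~Zhang, J.~Hua, H.-n.~Li and Z.~J.~Xiao,
Phys. Rev. D {\bf 95}, 076005 (2017), arXiv:1703.04958.
\bibitem{Hua} J.~Hua, S.~Cheng, Y.~L.~Zhang and Z.~J.~Xiao, arXiv:1802.05210.
\bibitem{CE} V.~L.~Chernyak and S.~I.~Eidelman, arXiv:1409.3348, Sec.~6.2.5.
\bibitem{BCL} G.~T.~Bodwin, H.~S.~Chung and J.~Lee, arXiv:1406.1926.
\bibitem{BF} M.~Beneke and T.~Feldmann, Nucl. Phys. B {\bf 685}, 249 (2004), hep-ph/0311335.
\bibitem{LN} B.~O.~Lange and M.~Neubert, Nucl. Phys. B {\bf 690}, 249 (2004), hep-ph/0311345.
\bibitem{Bell1} G.~Bell, P.~B\"oer, T.~Feldmann, D.~Horstmann and V.~Shtabovenko,
arXiv:2412.14149.
\bibitem{Bell2} G.~Bell, P.~B\"oer, T.~Feldmann, D.~Horstmann and V.~Shtabovenko,
arXiv:2605.21314.
\bibitem{KV} N.~Kivel and M.~Vanderhaeghen, Phys. Rev. D {\bf 83}, 093005 (2011).
\bibitem{BH} G.~Burdman and G.~Hiller, Phys. Rev. D {\bf 63}, 113008 (2001).
\bibitem{Anikin} I.~V.~Anikin, D.~Yu.~Ivanov, B.~Pire, L.~Szymanowski and S.~Wallon,
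Nucl. Phys. B {\bf 828}, 1 (2010), arXiv:0909.4090.
\bibitem{BBKT} P.~Ball, V.~M.~Braun, Y.~Koike and K.~Tanaka,
Nucl. Phys. B {\bf 529}, 323 (1998), hep-ph/9802299.
\bibitem{BrF} V.~M.~Braun and I.~E.~Filyanov, Z. Phys. C {\bf 48}, 239 (1990).
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, Nucl. Phys. B {\bf 522}, 321 (1998).
\end{thebibliography}

\end{document}
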